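\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\def\a{\alpha}
\def\d{\delta}
\def\e{\varepsilon}
\def\n{\nabla}
\def\p{\partial}
\def\th{\theta}

\begin{document}

\title[Breakdown in alignment models with pressure]{Finite time breakdown of the singular Euler alignment models with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without pressure, the one-dimensional Euler alignment system with a strongly singular kernel of order $0<\a<2$ has global smooth solutions for all non-vacuous periodic data. We prove that pressure destroys this property in the whole range $0<\a<1$. For $p\sim\rho^\gamma$, $1\le\gamma\le3$, and in every dimension, there are smooth non-vacuous data, as close to equilibrium in the uniform norm as one wishes, whose solutions break down in finite time. In dimension 1 such data contain a set which is open and dense in that norm. The proof corrects the Riemann invariants by a finite sum of topological operators
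\[
\int_\R hK'(h)\,g\Big(\frac1h\int_x^{x+h}\rho(y)\dd y\Big)\dd h .
\]
Pointwise freezing estimates for these operators show that the corrected invariants obey a comparison principle, and this keeps any smooth compression wave from reaching the speed that conservation of mass requires of it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Neighboring members of a flock do not all move with the same velocity, and on the macroscopic level the spread of their velocities is felt as pressure. For the Cucker--Smale model \cite{CS} this was made rigorous by Karper, Mellet and Trivisa \cite{KMT}, who derived an isothermal gas driven by alignment from the kinetic description. Pressure creates acoustic waves, which tend to steepen \cite{Lax}, while alignment smooths out differences in velocity. Which effect prevails when the communication between agents is singular is a basic question of the theory.

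The model we study is the Euler alignment system
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+\n\cdot(\rho u)&=0,\\
u_t+u\cdot\n u+\frac{\n p(\rho)}{\rho}&=\cC_\phi(u,\rho):=\int_{\R^n}\phi(x-y)(u(y)-u(x))\rho(y)\dd y
\end{aligned}\right.
\end{equation}
on the torus $\T^n$, with all functions extended periodically to $\R^n$. We take
\begin{equation}\label{e:kernel}
p(\rho)=\frac{\rho^\gamma}{\gamma},\qquad \phi(x)=\frac{\psi(|x|)}{|x|^{n+\a}},
\end{equation}
where $\psi\ge0$ is bounded, measurable, and equal to a positive constant near the origin. Both the fractional Laplacian and short range communication are included. Any other positive coefficient in the pressure can be absorbed into $\psi$ by rescaling $t$ and $u$.

If the pressure is removed, alignment always prevails in one dimension.

\begin{theorem}[\cite{DKRT,ST1,ST2,ST3}]\label{t:known}
Let $n=1$, $p=0$, $\psi=1$ and $0<\a<2$. Every smooth periodic initial condition with $\rho_0>0$ generates a global smooth solution.
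\end{theorem}

For $\a<1$ this is surprising, because the fractal Burgers equation of the same order does form singularities \cite{ADV,DDL,KNS,OP}. The explanation lies in the conservation law
\begin{equation}\label{e:e}
e=u_x+\cL_\phi\rho,\qquad e_t+(ue)_x=0,\qquad \cL_\phi f(x)=\int\phi(x-y)(f(y)-f(x))\dd y,
\end{equation}
which goes back to \cite{CCTT}. Tan and Xue \cite{TX} have recently extended global regularity for $\a<1$ to unidirectional flows in all dimensions. The known singular solutions of the pressureless system either start with vacuum \cite{AC,Tan} or involve kernels that are not strongly singular, see \cite{CT} and references therein.

Pressure breaks the law \eqref{e:e}, and much less is known in its presence. Chen, Tan and Tong \cite{CTT} proved local well-posedness for smooth non-vacuous data, and global existence for small data. The small data theory was developed further in \cite{BMTX,BTX,CJ}. For large data, Constantin, Drivas and Shvydkoy \cite{CDS} showed that one-dimensional solutions can be continued until vacuum forms if $\a$ is close to $2$, and obtained global results when a local viscosity is added. To our knowledge it has remained open, for every $0<\a<1$, whether Theorem~\ref{t:known} survives the addition of pressure.

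The purpose of this paper is to show that it does not. Put
\[
\th=\frac{\gamma-1}{2},\qquad c(\rho)=\rho^\th,\qquad k(\rho)=\int_1^\rho s^{\th-1}\dd s .
\]
Then $c$ is the sound speed and $\pm u+k(\rho)$ are the Riemann invariants of gas dynamics. By a \emph{classical solution} on $[0,t_1]$ we mean a solution with $\rho,u\in C^1(\T^n\times[0,t_1])$ and $\rho>0$.

\begin{theorem}\label{t:main}
Let $n\ge1$, $0<\a<1$ and $1\le\gamma\le3$. Fix $0<\rho_r<\rho_l$ and $M_0\ge1$. There exist $T,\eta,\ell_0>0$ and $R>1$ with the following property. Let $0<\ell\le\ell_0$, and let $\rho_0(x_1)$, $u_0(x_1)\mathbf e_1$ be periodic $C^1$ data with $0<\rho_0\le M_0$ and $|u_0|\le M_0$. Suppose that, for some constant $\bar u$,
\begin{itemize}
\item[(S1)] $|u_0-k(\rho_0)-\bar u|\le\eta$ and $\rho_r-\eta\le\rho_0\le\rho_l+\eta$ on $[-R\ell,R\ell]$,
\item[(S2)] $|\rho_0-\rho_l|\le\eta$ on $[-R\ell,-\ell]$, and $|\rho_0-\rho_r|\le\eta$ on $[0,R\ell]$.
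\end{itemize}
Then \eqref{e:main}--\eqref{e:kernel} has no classical solution on $[0,T\ell]$ with these data. A classical solution on any shorter interval satisfies
\begin{equation}\label{e:amp}
|u|+k(\rho)\le M_0+k(M_0)+1 .
\end{equation}
\end{theorem}

Conditions (S1)--(S2) describe a compression wave of width $\ell$. They are local, they involve no derivatives, and the jump $\rho_l-\rho_r$ may be arbitrarily small. Breakdown is therefore very common.

\begin{corollary}\label{c:dense}
Let $0<\a<1$, $1\le\gamma\le3$ and $t_0>0$. If $n=1$, the smooth non-vacuous data which admit no classical solution on $[0,t_0]$ contain a set that is open and dense in the uniform topology. For every $n$, there are such data in each uniform neighborhood of a constant state $(\bar\rho,0)$, $\bar\rho>0$.
\end{corollary}

Three comments are in order. First, the pressure may be arbitrarily weak compared with the alignment, so Theorem~\ref{t:known} is unstable for each $\a<1$. Second, by \eqref{e:amp} the density remains bounded, and so does the velocity if $\gamma>1$. The singularity is thus not an implosion. We do not determine its profile, nor whether the density stays away from zero up to the last moment. Third, at scale $\ell$ the alignment has strength $\ell^{1-\a}$ relative to the pressure, so $\a<1$ is the full range in which it weakens on small scales. The exponents $1\le\gamma\le3$ cover the isothermal law and all ideal gases. We make no claim for $\a\ge1$ or $\gamma>3$.

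The blow-up arguments for the fractal Burgers equation in \cite{ADV,DDL,KNS} rely on its scalar maximum principle. System \eqref{e:main} has none, because the alignment force couples the two Riemann invariants at the full order $\a$. We remove this coupling with two ideas taken from the work of Reynolds and Shvydkoy \cite{RS} on the topological models of \cite{ST-topo}. One is to estimate an unknown that has been corrected by the alignment operator, as in \eqref{e:e}, even when it is no longer conserved. The other is to analyze a kernel that depends on the mass between $x$ and $y$ by freezing the mean density at $\rho(x)$. In \cite{RS} this yields coercivity in Sobolev spaces. Here the kernel $\phi$ is metric, and topological operators enter instead as \emph{correctors}. With their help we build $z_\pm=\pm u+k(\rho)+O(\e)$, $\e\sim\ell^{1-\a}$, which satisfy at scale $\ell$
\begin{equation}\label{e:introkey}
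\big(\p_t+(u\pm c)\p_x\big)z_\pm\le\int_\R\Phi_\pm(x,h)\rho(x+h)\big(z_\pm(x+h)-z_\pm(x)\big)\dd h+C\e,\qquad\Phi_\pm\ge0 .
\end{equation}
The constant depends on an upper bound for $\rho$, but not on a lower bound or on any derivative of the solution.

Several other ingredients have well-known relatives. The first corrector adds half of $\cL_\phi\rho$ to $u_x$, as the two-velocity formulation of \cite{BDZ} does for local viscosity. The later ones form a normal form in the sense of \cite{Shatah}. The sign of the main quadratic term is a nonlocal version of the convexity condition for invariant regions \cite{CCS}, and we use that term pointwise to absorb errors, in the spirit of \cite{CV}. The final contradiction opposes finite speed of propagation to a conservation law, as in \cite{Sideris}.

The paper is arranged as follows. Section~\ref{s:prelim} reduces the problem to one dimension and to weak alignment. In Section~\ref{s:freeze} we define the correctors and prove the freezing bounds, and in Section~\ref{s:z} we derive \eqref{e:introkey}. Section~\ref{s:break} contains the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:dense}. Two elementary lemmas are left to the Appendix.

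\section{Preliminaries}\label{s:prelim}

From now on $0<\a<1$ and $0\le\th\le1$. We write $\d_hf(x)=f(x+h)-f(x)$. Since $\a<1$, the alignment integral converges absolutely for classical solutions.

\begin{lemma}\label{l:unique}
Classical solutions are uniquely determined by their initial data.
\end{lemma}

\begin{proof}
In terms of $\kappa=k(\rho)$ the system takes the symmetric form
\[
\kappa_t+u\cdot\n\kappa+c\,\n\cdot u=0,\qquad u_t+u\cdot\n u+c\,\n\kappa=\cC_\phi(u,\rho).
\]
Take two solutions, and let $w=u_1-u_2$ and $I=\|\kappa_1-\kappa_2\|_2^2+\|w\|_2^2$. Both densities lie in a compact subset of $(0,\infty)$, so the usual energy estimate gives
\[
I'\le CI+2\int_{\T^n} w\cdot\cC_\phi(w,\rho_1)\dd x+2\int_{\T^n} w\cdot\cC_\phi(u_2,\rho_1-\rho_2)\dd x .
\]
The last term is at most $CI$, because $\phi(h)\sup_x|\d_hu_2|$ is integrable in $h$. For the middle term we use $2w\cdot\d_hw\le\d_h|w|^2$ and the evenness of $\phi$. They bound it by $-\int|w|^2\cL_\phi\rho_1\dd x\le CI$. Hence $I\equiv0$.
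\end{proof}

The data in Theorem~\ref{t:main} are invariant under translations and reflections in $x'=(x_2,\dots,x_n)$. By the lemma so is the solution. It therefore depends only on $x_1$, its velocity is parallel to $\mathbf e_1$, and it solves the one-dimensional system with kernel $\phi^{(1)}(h)=\int\phi(h,x')\dd x'$. This kernel is even, and for some $\nu>0$
\[
0\le\phi^{(1)}(h)\le C|h|^{-1-\a},\qquad\big|\phi^{(1)}(h)-\nu|h|^{-1-\a}\big|\le C .
\]

Next we pass to the variables $x/\ell$, $t/\ell$, with $\ell\le1$. The system keeps its form, with the kernel $\ell^2\phi^{(1)}(\ell h)$, which we again call $\phi$. Setting $\e=\frac\nu2\ell^{1-\a}$, we have
\begin{equation}\label{e:phi}
0\le\phi(h)\le C_0\e|h|^{-1-\a},\qquad\big|\phi(h)-2\e|h|^{-1-\a}\big|\le C_0\e^2,
\end{equation}
with $C_0$ independent of $\ell$. It suffices to prove Theorem~\ref{t:main} for this system, with $\ell=1$ in its statement and with $\e$ small. The solution is periodic on $\R$, and no constant below depends on the period.

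Let $D_\pm=\p_t+(u\pm c(\rho))\p_x$. Since $c=\rho k'$, the equations give
\begin{equation}\label{e:RI}
D_+\big(u+k(\rho)\big)=\int_\R\phi(h)\rho(x+h)\,\d_hu\dd h .
\end{equation}
The mean density between $x$ and $x+h$ will be denoted
\[
\rho_h(x)=\frac1h\int_x^{x+h}\rho(y)\dd y .
\]
By the continuity equation,
\begin{equation}\label{e:mean}
h\,D_+\rho_h=-\rho(x+h)\,\d_hu+c(\rho(x))\,\d_h\rho .
\end{equation}
No derivative of the solution appears on the right. This is the reason for building the correctors from $\rho_h$.

Finally, we define
\begin{equation}\label{e:E}
E(r,s)=s\big(k(s)-k(r)\big)-c(r)(s-r).
\end{equation}
Both $E$ and $\p_sE$ vanish at $s=r$, and $\p_s^2E=(1+\th)s^{\th-1}$. As $\th\le1$, it follows that
\begin{equation}\label{e:Elow}
E(r,s)\ge\tfrac12M^{\th-1}(s-r)^2\qquad\text{for }0<r,s\le M .
\end{equation}

\section{Freezing bounds on the topological correctors}\label{s:freeze}

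Fix an integer $N\ge1$ with $(2N+2)(1-\a)>2$. Fix also an even function $\chi\in C_c^\infty(-\frac1{2N},\frac1{2N})$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
\[
q(h)=\operatorname{sgn}(h)\int_{|h|}^\infty\frac{\chi(s)}{s^{1+\a}}\dd s,\qquad K_j=\underbrace{q*\dots*q}_{j\text{ times}} .
\]
Primes on kernels denote classical derivatives on $\R\setminus\{0\}$, so $q'=-\chi|h|^{-1-\a}$. By Lemma~\ref{l:kernels},
\begin{equation}\label{e:K}
|K_j'(h)|\le C_j|h|^{-1-\a},\qquad\operatorname{supp}K_j\subset[-1,1]\ \text{ for }j\le2N,\qquad K_j\in C_c^1(\R)\ \text{ for }j\ge2N+2 .
\end{equation}
We write $K\star f(x)=\int K(h)f(x+h)\dd h$, so that $K\star(\tilde K\star f)=(K*\tilde K)\star f$. If $K$ is a linear combination of the $K_j$ and $f\in C^1$, then Fubini's theorem and integration by parts give
\begin{equation}\label{e:star}
K\star f(x)=-\int K'(h)\int_x^{x+h}f(y)\dd y\dd h,\qquad\p_x(K\star f)=-\int K'(h)\,\d_hf\dd h .
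\end{equation}

Let $\mathcal J=\{1\}\cup\{2,4,\dots,2N\}$, $b_1=1$, $b_{2i}=\binom{1/2}{i}$, and
\[
g_j(\rho)=\int_0^\rho s^{(j-1)(1-\th)}\dd s,\qquad\text{so that}\quad g_j'=(k')^{1-j}.
\]
The corrector $S$ and its associated kernel $B$ are
\begin{equation}\label{e:S}
S(x)=-\sum_{j\in\mathcal J}b_j\e^j\int hK_j'(h)\,g_j(\rho_h(x))\dd h,\qquad B(x,h)=\sum_{j\in\mathcal J}b_j\e^jK_j'(h)\,g_j'(\rho_h(x)).
\end{equation}
The term $j=1$ of $S$ is $\e q\star\rho$. Its derivative is $\frac12\cL_{\phi_0}\rho$, where
\[
\phi_0=-2\e q'=2\e\chi|h|^{-1-\a}
\]
is the singular part of $\phi$. By \eqref{e:phi}, the rest $\phi_1=\phi-\phi_0$ satisfies $\|\phi_1\|_{L^1}\lesssim\e$.

Throughout this section $\rho$ is a periodic $C^1$ function with $0<\rho\le M$, where $M\ge1$, and $\e\le1$. Implicit constants depend only on $\a,\gamma,C_0,M$. From \eqref{e:K} we have at once
\begin{equation}\label{e:easy}
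|S|\lesssim\e,\qquad|B-\e q'|\lesssim\e^2|h|^{-1-\a}\mathbf 1_{|h|\le1}.
\end{equation}
We fix a point $x$ and set
\[
r=\rho(x),\qquad Y^2=\int_\R\frac{|\d_h\rho(x)|^2}{|h|^{1+\a}}\dd h .
\]

\begin{proposition}\label{p:freeze}
The quantity
\[
I=c(r)\int(\phi+2B)\,\d_h\rho\dd h+\int(\phi+B)\rho(x+h)\,\d_hS\dd h
\]
satisfies $|I|\lesssim\e^2Y^2+\e$.
\end{proposition}

Taken separately, the two integrals contain linear terms in $\rho$ of positive order, which $Y$ does not control in general. To see these terms cancel, we freeze the mean density at $r$ and introduce the convolution kernel
\[
G=\sum_{j\in\mathcal J}b_j\e^jg_j'(r)K_j .
\]
Here $r$ is a fixed parameter, also when $G\star\rho$ is evaluated at other points or differentiated. Note that $|G'|\lesssim\e|h|^{-1-\a}$.

\begin{lemma}[Basic freezing]\label{l:freeze}
At the point $x$ we have
\begin{align}
r^\th\,|B(x,h)-G'(h)|&\lesssim\e^2|h|^{-1-\a}|\rho_h(x)-r|,\label{e:f1}\\
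\int|\d_hS|^2\frac{\dd h}{|h|^{1+\a}}&\lesssim\e^2Y^2,\label{e:f2}\\
r\int\big|\d_h(S-G\star\rho)\big|\frac{\dd h}{|h|^{1+\a}}&\lesssim\e^2Y^2.\label{e:f3}
\end{align}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{e:g}
r^\th|g_j'(s)-g_j'(r)|\lesssim|s-r|,\qquad0<s\le M,\quad j\in\mathcal J .
\end{equation}
The left side vanishes for $j=1$. For $j\ge2$ we have $g_j'(s)=s^\mu$ with $\mu\ge0$ and $\mu+\th\ge1$. If $s<r/2$, the left side is at most $r^{\mu+\th}\lesssim r\le2|s-r|$. If $s\ge r/2$, we apply the mean value theorem and note that $r^\th\xi^{\mu-1}\lesssim\xi^{\mu+\th-1}\lesssim1$ for $r/2\le\xi\le M$. This proves \eqref{e:g}, and \eqref{e:f1} follows.

Let $F(y)=\rho(x+y)-r$. In the notation of Lemma~\ref{l:hardy},
\[
F_s(h)=\rho_s(x+h)-r,\qquad P(h,s)=F_s(h)-F_s(0).
\]
The $g_j$ are Lipschitz on $[0,M]$, so
\[
|\d_hS|\lesssim\e\int_{|s|\le1}|s|^{-\a}|P(h,s)|\dd s .
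\]
Minkowski's inequality and \eqref{e:h2} give \eqref{e:f2}.

For the last bound let $R_j(y)=g_j(r+y)-g_j(r)-g_j'(r)y$, so $R_1=0$. By the first identity in \eqref{e:star},
\[
\d_h(S-G\star\rho)(x)=-\sum_{j\in\mathcal J,\,j\ge2}b_j\e^j\int sK_j'(s)\big[R_j(F_s(h))-R_j(F_s(0))\big]\dd s .
\]
Since $r\lesssim r^\th$, \eqref{e:g} gives $r|R_j'(y)|\lesssim|y|$. Therefore
\[
r\,|\d_h(S-G\star\rho)|\lesssim\e^2\int_{|s|\le1}|s|^{-\a}\big(|P(h,s)|^2+|F_s(0)||P(h,s)|\big)\dd s,
\]
and \eqref{e:f3} follows from \eqref{e:h2} and \eqref{e:h3}.
\end{proof}

\begin{lemma}[Main cancellation]\label{l:cancel}
The frozen expression
\[
I_0=c(r)\int(\phi_0+2G')\,\d_h\rho\dd h+r\int(\phi_0+G')\,\d_h(G\star\rho)\dd h
\]
satisfies $|I_0|\lesssim\e^2$.
\end{lemma}

\begin{proof}
Let $a=k'(r)$. Then $c(r)=ra$, and $a^{-1}=r^{1-\th}\lesssim1$. Write
\[
G=\e q+\tilde G,\qquad\tilde G=\sum_{i=1}^N\binom{1/2}{i}\e^{2i}a^{1-2i}K_{2i}.
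\]
We have $\phi_0+2G'=2\tilde G'$ and $\phi_0+G'=(\tilde G-\e q)'$. By the second identity in \eqref{e:star},
\[
I_0=-r\,\p_x\Big[\big(2a\tilde G+\tilde G*\tilde G-\e^2q*q\big)\star\rho\Big].
\]
The coefficients of $\tilde G$ are those of the Taylor polynomial of $\sqrt{1+y}$, for which
\[
\Big(1+\sum_{i=1}^N\binom{1/2}{i}y^i\Big)^2-1-y=\sum_{i=N+1}^{2N}d_iy^i
\]
with numerical constants $d_i$. Substituting $\e^2a^{-2}q*q$ for $y$, with convolution as the product, we obtain
\[
2a\tilde G+\tilde G*\tilde G-\e^2q*q=\sum_{i=N+1}^{2N}d_i\,\e^{2i}a^{2-2i}K_{2i}.
\]
All kernels on the right belong to $C_c^1(\R)$ by \eqref{e:K}. Thus $|\p_x(K_{2i}\star\rho)|\le M\|K_{2i}'\|_{L^1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:freeze}]
We split $I=I_0+I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int\phi_1\big(c(r)\,\d_h\rho+\rho(x+h)\,\d_hS\big)\dd h,&
I_2&=2c(r)\int(B-G')\,\d_h\rho\dd h,\\
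I_3&=\int\big[(\phi_0+B)\,\d_h\rho+r(B-G')\big]\d_hS\dd h,&
I_4&=r\int(\phi_0+G')\,\d_h(S-G\star\rho)\dd h .
\end{align*}
Lemma~\ref{l:cancel} bounds $I_0$, and $|I_1|\lesssim\|\phi_1\|_{L^1}\lesssim\e$. By \eqref{e:f1}, the Cauchy--Schwarz inequality and \eqref{e:h1}, we get $|I_2|\lesssim\e^2Y^2$. By \eqref{e:easy} and \eqref{e:f1}, the bracket in $I_3$ is bounded by a multiple of
\[
\e|h|^{-1-\a}\big(|\d_h\rho|+|\rho_h-r|\big).
\]
So \eqref{e:h1} and \eqref{e:f2} give $|I_3|\lesssim\e^2Y^2$. Lastly, $|I_4|\lesssim\e^3Y^2$ by \eqref{e:f3}.
\end{proof}

\section{A priori estimates on the Riemann invariants}\label{s:z}

For a classical solution we define
\[
z_+=u+k(\rho)+S .
\]
This is a periodic $C^1$ function of $(x,t)$. The pair $(\rho(-x,t),-u(-x,t))$ is also a solution. We let $z_-(x,t)$ be its $z_+$, evaluated at $(-x,t)$.

\begin{proposition}\label{p:key}
Let $M\ge1$. There are $\e_0,C>0$, depending only on $\a,\gamma,C_0,M$, such that the following holds for $\e\le\e_0$ at every time when $\rho\le M$. We have
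\begin{equation}\label{e:close}
|z_\pm\mp u-k(\rho)|\le C\e,
\end{equation}
and \eqref{e:introkey} holds with $0\le\Phi_\pm\le C\e|h|^{-1-\a}$. In particular, if at some point $x$
\begin{equation}\label{e:cone}
\d_hz_\pm(x)\le H\min\{1,|h|/d\}\quad\text{for all }h,
\end{equation}
where $H\ge0$ and $0<d\le1$, then
\begin{equation}\label{e:key}
D_\pm z_\pm(x)\le C(1+H)\,\e\,d^{-\a}.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry we only consider $z_+$. Estimate \eqref{e:close} is contained in \eqref{e:easy}. Let $r=\rho(x)$. Differentiating \eqref{e:S} with the help of \eqref{e:mean}, and adding \eqref{e:RI}, we find
\[
D_+z_+=\int(\phi+B)\rho(x+h)\,\d_hu\dd h-c(r)\int B\,\d_h\rho\dd h .
\]
From the definitions of $z_+$ and $E$,
\[
\rho(x+h)\,\d_hu=\rho(x+h)\,\d_hz_+-E\big(r,\rho(x+h)\big)-c(r)\,\d_h\rho-\rho(x+h)\,\d_hS .
\]
Setting $\Phi_+=\phi+B$, we arrive at the exact identity
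\begin{equation}\label{e:iden}
D_+z_+=\int\Phi_+\,\rho(x+h)\,\d_hz_+\dd h-\int\Phi_+\,E\big(r,\rho(x+h)\big)\dd h-I,
\end{equation}
with $I$ as in Proposition~\ref{p:freeze}.

By \eqref{e:phi} and \eqref{e:easy}, for small $\e$,
\[
\frac\e2|h|^{-1-\a}\mathbf 1_{|h|\le1}\le\Phi_+\le C\e|h|^{-1-\a}.
\]
The region $|h|>1$ contributes at most $2M^2/\a$ to $Y^2$. Hence, by \eqref{e:Elow},
\[
\int\Phi_+\,E\big(r,\rho(x+h)\big)\dd h\ge\frac\e4M^{\th-1}Y^2-C\e .
\]
Since $|I|\le C\e^2Y^2+C\e$, the terms containing $Y^2$ in \eqref{e:iden} have a non-positive sum once $\e$ is small. This proves \eqref{e:introkey}. Estimate \eqref{e:key} follows because $\a<1$ gives
\[
\int\min\{1,|h|/d\}\,|h|^{-1-\a}\dd h=C_\a d^{-\a}.\qedhere
\]
\end{proof}

The first consequence is the amplitude bound. Let
\[
Z=M_0+k(M_0)+1,
\]
and define $M$ by $k(M)=Z+1$. This is possible because $k$ increases to infinity.

\begin{lemma}\label{l:amp}
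Let $T>0$, $\rho_0\le M_0$ and $|u_0|\le M_0$. If $\e$ is small in terms of $\a,\gamma,C_0,M_0,T$, then every classical solution on $[0,t_1]\subset[0,T]$ satisfies
\[
z_\pm\le Z,\qquad|u|+k(\rho)\le Z,\qquad\rho<M .
\]
\end{lemma}

\begin{proof}
Initially $\rho<M$. Suppose that $\rho\le M$ up to time $t$. At a spatial maximum of $z_\pm$, condition \eqref{e:cone} holds with $H=0$ and $d=1$, so $\p_tz_\pm\le C\e$ there. Together with \eqref{e:close} this shows that both $z_\pm$ and $\pm u+k(\rho)$ are at most $Z-1+C\e(2+T)$ up to time $t$. For small $\e$ this is at most $Z$. Then $k(\rho)\le Z<k(M)$, so $\rho$ never reaches $M$.
\end{proof}

\section{Barriers and finite time breakdown}\label{s:break}

We now prove Theorem~\ref{t:main}. The bound \eqref{e:amp} is Lemma~\ref{l:amp}, so it remains to exclude a classical solution on $[0,T]$. Suppose that one exists.

Let $m(x,t)$ be the mass coordinate, defined by $m_x=\rho$, $m_t=-\rho u$ and $m(0,0)=0$. Then
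\[
D_\pm m=\pm\lambda(\rho),\qquad\lambda(\rho)=\rho\,c(\rho)=\rho^{1+\th},\qquad|\d_hm|\le M|h| .
\]
Let $v=1/\rho$. As a function of $v$, $k$ has derivative $-\lambda$ and is strictly convex. We write $v_l,v_r,\lambda_l,\lambda_r$ for the values of $v$ and $\lambda$ at $\rho_l,\rho_r$, and put
\begin{gather*}
u_l=\bar u+k(\rho_l),\qquad u_r=\bar u+k(\rho_r),\\
Z_l=u_l+k(\rho_l),\qquad Z_r=u_r+k(\rho_r),\qquad Z_-=-\bar u .
\end{gather*}
Conservation of volume requires the wave to travel at the speed
\[
\sigma_*=\frac{u_l-u_r}{v_r-v_l}=\frac1{v_r-v_l}\int_{v_l}^{v_r}\lambda\dd v\in(\lambda_r,\lambda_l).
\]
We will show that it cannot cross a line of smaller speed $\sigma$. Set
\begin{equation}\label{e:T}
\sigma=\frac{\lambda_r+\sigma_*}2,\qquad\omega=(\sigma_*-\sigma)(v_r-v_l)>0,\qquad T=\frac3\omega .
\end{equation}

The remaining parameters are chosen in the following order. The number $\eta\le\min\{1,\rho_r/2\}$ is small in terms of $\gamma,\rho_l,\rho_r$. The constants in $O(\eta)$, and the constant $A$ below, depend only on these three numbers. Next,
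\[
\Lambda=\lambda(M)+\lambda_l,\qquad R_0=2+3\Lambda T,\qquad R=1+2R_0/\rho_r .
\]
Finally, $\e$ is small in terms of all the above and of $\a,C_0,M_0$. The constants $C$ may depend on all of these parameters except $\e$. They are uniform in $\bar u$, which is bounded by (S1). In particular we assume that the error in \eqref{e:close} is at most $\eta$.

At $t=0$ the set $|m|\le R_0$ lies inside $[-R,R]$, because $\rho_0\ge\rho_r/2$ there. So (S1) and (S2) give, at $t=0$,
\begin{equation}\label{e:init}
\begin{aligned}
z_+<Z_l+A\eta\quad\text{and}\quad z_-&<Z_-+A\eta&&\text{for }|m|\le R_0,\\
z_+&<Z_r+A\eta&&\text{for }0\le m\le R_0 .
\end{aligned}
\end{equation}
Fix $H=1+|Z|+|Z_l|+|Z_r|+|Z_-|$, and a smooth non-decreasing function $\beta$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$.

\bigskip\noindent
{\sc Step 1: Localization.} We claim that
\begin{equation}\label{e:local}
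z_+\le Z_l+O(\eta),\quad z_-\le Z_-+O(\eta)\qquad\text{in }\ \Omega=\{|m|\le R_0-1-\Lambda t,\ 0\le t\le T\}.
\end{equation}
Let $(z,D,Z_*)$ be either $(z_+,D_+,Z_l)$ or $(z_-,D_-,Z_-)$, and consider the barrier
\[
w=Z_*+A\eta+\frac{\eta t}T+H\beta\big(|m|+\Lambda t-R_0+1\big).
\]
It is $C^1$, since the last term vanishes near $m=0$. By Lemma~\ref{l:amp}, $z\le Z<w$ for $|m|\ge R_0$. By \eqref{e:init}, $z<w$ at $t=0$.

Suppose that $z$ reaches $w$, and take a point of contact at the first such time. There $Dz\ge Dw$, and $Dw\ge\eta/T$ because $\lambda(\rho)\le\Lambda$. We also have $\d_hz\le\d_hw\le C\min\{1,|h|\}$, so \eqref{e:key} gives $Dz\le C\e$. For small $\e$ this is a contradiction. Hence $z<w$, and \eqref{e:local} follows.

\bigskip\noindent
{\sc Step 2: A barrier with a vertical edge.} We claim that
\begin{equation}\label{e:ahead}
z_+\le Z_r+O(\eta)\qquad\text{in }\ \Omega\cap\{m\ge\sigma t\}.
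\end{equation}
Let $\zeta\in C[0,\infty)\cap C^\infty(0,\infty)$ be non-increasing, with $\zeta(y)=1-y^{1-\a}$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. In the region $m\ge\sigma t$ consider
\[
w=Z_r+A\eta+\frac{\eta t}T+\eta\,\zeta(m-\sigma t)+H\beta\big(m+\Lambda t-R_0+1\big).
\]
As before, $z_+<w$ at $t=0$ and for $m\ge R_0$. Suppose that there is a first time of contact. Take a contact point, and let $y=m-\sigma t\ge0$ be its distance from the edge.

At that time $z_+\le w$ for all $m\ge\sigma t$. The function $z_+$ is $C^1$ in $m$, whereas $w$ decreases from the edge with infinite slope. Contact at the edge would force $z_+>w$ just to the right of it. Therefore $y>0$, and at the contact point
\begin{equation}\label{e:touch}
D_+z_+\ge D_+w\ge\frac\eta T+\eta\,\zeta'(y)\big(\lambda(\rho)-\sigma\big).
\end{equation}

Put $d=\min\{y,1\}$. If $|\d_hm|\le d/2$, then $\d_hz_+\le\d_hw\le C|\d_hm|/d$. For all $h$ we have $\d_hz_+\le Z-Z_r\le H$, by Lemma~\ref{l:amp}. These two facts give $\d_hz_+\le C\min\{1,|h|/d\}$. By \eqref{e:key},
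\begin{equation}\label{e:upper}
D_+z_+\le C\e\,d^{-\a}.
\end{equation}

If $y\ge1$, the last term in \eqref{e:touch} vanishes. If $y<1$, then $0\le m\le\Lambda T+1$. So the contact point lies in $\Omega$, and the term with $\beta$ in $w$ is zero there. By \eqref{e:close} and \eqref{e:local},
\[
2k(\rho)\le z_++z_-+2\eta\le Z_r+Z_-+O(\eta)=2k(\rho_r)+O(\eta).
\]
For small $\eta$ this implies $\lambda(\rho)\le(\lambda_r+\sigma)/2$. Thus in both cases
\[
D_+z_+\ge\frac\eta T+\frac{\eta(\sigma-\lambda_r)}2|\zeta'(y)|\ge c_1d^{-\a},
\]
with $c_1>0$ independent of $\e$. For the last inequality we use $|\zeta'(y)|=(1-\a)d^{-\a}$ when $y\le\frac12$, and $d^{-\a}\le2$ otherwise. This contradicts \eqref{e:upper} for small $\e$, and \eqref{e:ahead} is proved.

\bigskip\noindent
{\sc Step 3: Conservation of volume.} Consider the two lines
\[
m_l(t)=-\lambda_l(T-t),\qquad m_r(t)=\sigma T+\lambda_r(T-t),\qquad0\le t\le T .
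\]
Since $-\Lambda T\le m_l<m_r\le2\Lambda T$, the region between them lies in $\Omega$. Also $m_r(t)\ge\sigma t$. Let $X(m,t)$ be the inverse of $m(\cdot,t)$, so that $X_m=v$ and $X_t=u$. The length
\[
V(t)=X(m_r(t),t)-X(m_l(t),t)=\int_{m_l(t)}^{m_r(t)}v\dd m
\]
satisfies
\[
V'=(u-\lambda_rv)\big|_{m=m_r}-(u+\lambda_lv)\big|_{m=m_l}.
\]
On the left line, the bound on $z_-$ in \eqref{e:local} and the convexity of $k$ in $v$ give
\[
u\ge u_l+k(\rho)-k(\rho_l)-O(\eta)\ge u_l-\lambda_l(v-v_l)-O(\eta).
\]
On the right line, \eqref{e:ahead} gives in the same way
\[
u\le u_r+k(\rho_r)-k(\rho)+O(\eta)\le u_r+\lambda_r(v-v_r)+O(\eta).
\]
Hence
\begin{equation}\label{e:V1}
V(T)\le V(0)+T\big(u_r-u_l-\lambda_rv_r-\lambda_lv_l+O(\eta)\big).
\end{equation}
The initial transition layer $-1\le x\le0$ has length $1$, so by (S2)
\begin{equation}\label{e:V2}
V(0)\le1+T\big(\lambda_lv_l+(\sigma+\lambda_r)v_r+O(\eta)\big).
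\end{equation}
Adding the two inequalities in \eqref{e:local}, we get $k(\rho)\le k(\rho_l)+O(\eta)$ in $\Omega$, that is, $v\ge v_l-O(\eta)$. Since $m_r(T)-m_l(T)=\sigma T$,
\begin{equation}\label{e:V3}
V(T)\ge T\big(\sigma v_l-O(\eta)\big).
\end{equation}
Combining \eqref{e:V1}--\eqref{e:V3}, we obtain
\[
\omega T=T\big(u_l-u_r-\sigma(v_r-v_l)\big)\le1+T\,O(\eta).
\]
Choose $\eta$ so that this $O(\eta)$ is at most $\omega/2$. Then $\omega T\le2$, contrary to \eqref{e:T}. Theorem~\ref{t:main} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{c:dense}]
Let $n=1$, let $(\rho_0,u_0)$ be smooth with $\rho_0>0$, and let $\d>0$ be small. Apply Theorem~\ref{t:main} with
\[
\rho_r=\rho_0(0),\qquad\rho_l=\rho_r+\d,\qquad M_0=2+\|\rho_0\|_\infty+\|u_0\|_\infty .
\]
For small $\ell$, take a smooth periodic function $0\le f\le1$ which equals $1$ on $[-R\ell,-\ell]$ and, within one period, is supported in $[-2R\ell,0]$. Define
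\[
\tilde\rho_0=\rho_0+\d f,\qquad\tilde u_0=u_0+k(\tilde\rho_0)-k(\rho_0).
\]
These data differ from the original ones by $O(\d)$, uniformly in $\ell$. Put $\bar u=u_0(0)-k(\rho_r)$. If $\ell$ is small enough, then $T\ell\le t_0$, and by continuity of $\rho_0$ and $u_0$ the new data satisfy (S1)--(S2) with $\eta/2$ in place of $\eta$. So the theorem applies to all smooth data in a uniform neighborhood of $(\tilde\rho_0,\tilde u_0)$. For $n\ge2$ we apply the same construction, in the variable $x_1$, to the constant state.
\end{proof}

\section{Appendix: convolution powers and averaged increments}

\begin{lemma}\label{l:kernels}
The kernels $K_j$ are $C^1$ away from the origin and satisfy \eqref{e:K}.
\end{lemma}

\begin{proof}
The statement about supports is clear. Call a compactly supported kernel $K$ \emph{admissible} if it is $C^1$ on $\R\setminus\{0\}$ and $|K'|\lesssim|h|^{-1-\a}$. Then $|K|\lesssim|h|^{-\a}$, so $K\in L^1$. The kernel $q$ is admissible, and we check that the convolution of two admissible kernels $K,\tilde K$ is admissible.

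Fix $h_0\ne0$. Using a smooth cutoff at scale $|h_0|$, split $K=K^\flat+K^\sharp$, where $K^\flat$ is supported in $|h|\le|h_0|/3$ and $\|K^\flat\|_{L^1}\le\|K\|_{L^1}$, while $K^\sharp\in C_c^1(\R)$ and $\|(K^\sharp)'\|_\infty\lesssim|h_0|^{-1-\a}$. Split $\tilde K$ in the same way. Near $h_0$ the term $K^\flat*\tilde K^\flat$ vanishes, so there
\[
K*\tilde K=K^\sharp*\tilde K+K^\flat*\tilde K^\sharp .
\]
The right side is $C^1$, and its derivative is $O(|h_0|^{-1-\a})$.

Finally, the bounds on $q$ and $q'$ give $\|q(\cdot+s)-q\|_{L^1}\lesssim|s|^{1-\a}$. Taking $s=\pi/\xi$, we get $|\hat q(\xi)|\lesssim(1+|\xi|)^{\a-1}$. Thus $\xi\hat q(\xi)^j$ is integrable when $j(1-\a)>2$, and for these $j$ we have $K_j\in C^1(\R)$.
\end{proof}

\begin{lemma}\label{l:hardy}
Let $Y^2=\int_\R F(y)^2|y|^{-1-\a}\dd y<\infty$, and set
\[
F_s(h)=\frac1s\int_h^{h+s}F(y)\dd y,\qquad P(h,s)=F_s(h)-F_s(0).
\]
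Then, with constants depending only on $\a\in(0,1)$,
\begin{gather}
\int F_s(0)^2\frac{\dd s}{|s|^{1+\a}}\le Y^2,\label{e:h1}\\
\sup_{s\ne0}\int P(h,s)^2\frac{\dd h}{|h|^{1+\a}}\lesssim Y^2,\label{e:h2}\\
\int_{|s|\le1}\frac{|F_s(0)|}{|s|^\a}\int|P(h,s)|\frac{\dd h}{|h|^{1+\a}}\dd s\lesssim Y^2.\label{e:h3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{e:h1} follows from Jensen's inequality and Fubini's theorem. For the other two we use
\begin{equation}\label{e:hbasic}
\int_{|y|\le b}F^2\dd y\le b^{1+\a}Y^2,\qquad|F_s(0)|\le|s|^{\a/2}Y,\qquad sP(h,s)=\int_0^h\big(F(s+y)-F(y)\big)\dd y .
\end{equation}

To prove \eqref{e:h2}, consider first $|h|\ge2|s|$. There $F_s(h)^2\le\int_0^1F(h+ts)^2\dd t$ and $|h+ts|\le\frac32|h|$, so $F_s(h)$ contributes $O(Y^2)$. So does $F_s(0)$, by the second bound in \eqref{e:hbasic}. For $|h|\le2|s|$, \eqref{e:hbasic} and the Cauchy--Schwarz inequality give $P^2\lesssim|h||s|^{\a-1}Y^2$. This also contributes $O(Y^2)$, because $\a<1$.

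We turn to \eqref{e:h3}. By \eqref{e:h2},
\[
|F_s(0)|\int_{|h|\ge|s|}|P|\frac{\dd h}{|h|^{1+\a}}\lesssim|s|^{\a/2}Y\cdot Y|s|^{-\a/2}=Y^2,
\]
and $|s|^{-\a}$ is integrable on $[-1,1]$. In the region $|h|\le|s|$ we insert the identity in \eqref{e:hbasic} and integrate in $h$ first. This part of \eqref{e:h3} is then bounded by a multiple of
\[
Y\iint_{|y|\le|s|\le1}\frac{|F(s+y)|+|F(y)|}{|s|^{1+\a/2}|y|^\a}\dd y\dd s .
\]
By scaling, for $\xi\ne0$,
\[
\int_{|s|\ge|\xi|/2}\frac{\dd s}{|s|^{1+\a/2}|\xi-s|^\a}+\frac1{|\xi|^\a}\int_{|s|\ge|\xi|}\frac{\dd s}{|s|^{1+\a/2}}=C_\a|\xi|^{-3\a/2}.
\]
Taking $\xi=s+y$ in the first term and $\xi=y$ in the second, we are left with
\[
Y\int_{|\xi|\le2}|F(\xi)||\xi|^{-3\a/2}\dd\xi\le Y^2\Big(\int_{|\xi|\le2}|\xi|^{1-2\a}\dd\xi\Big)^{1/2}\lesssim Y^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADV} N.~Alibaud, J.~Droniou, and J.~Vovelle. Occurrence and non-appearance of shocks in fractal Burgers equations. \emph{J. Hyperbolic Differ. Equ.}, 4:479--499, 2007.

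\bibitem{AC} V.~Arnaiz and \'A.~Castro. Singularity formation for the fractional Euler-alignment system in 1D. \emph{Trans. Amer. Math. Soc.}, 374:487--514, 2021.

\bibitem{BMTX} X.~Bai, Q.~Miao, C.~Tan, and L.~Xue. Global well-posedness and asymptotic behavior in critical spaces for the compressible Euler system with velocity alignment. \emph{Nonlinearity}, 37, 2024.

\bibitem{BTX} X.~Bai, C.~Tan, and L.~Xue. Global well-posedness and asymptotic behavior for the Euler-alignment system with pressure. \emph{J. Differential Equations}, 407, 2024.

\bibitem{BDZ} D.~Bresch, B.~Desjardins, and E.~Zatorska. Two-velocity hydrodynamics in fluid mechanics: Part II. \emph{J. Math. Pures Appl.}, 104:801--836, 2015.

\bibitem{CCTT} J.~A. Carrillo, Y.-P. Choi, E.~Tadmor, and C.~Tan. Critical thresholds in 1D Euler equations with non-local forces. \emph{Math. Models Methods Appl. Sci.}, 26:185--206, 2016.

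\bibitem{CTT} L.~Chen, C.~Tan, and L.~Tong. On the global classical solution to compressible Euler system with singular velocity alignment. arXiv:2007.08356.

\bibitem{CJ} Y.-P. Choi and J.~Jung. Regularity theory and low Mach number limit for the fractional Euler-alignment system. arXiv:2609.12429.

\bibitem{CT} Y.-P. Choi and E.~Tadmor. Finite-time breakdown of the Euler-alignment system for supercritical initial data. arXiv:2607.08060.

\bibitem{CCS} K.~N. Chueh, C.~C. Conley, and J.~A. Smoller. Positively invariant regions for systems of nonlinear diffusion equations. \emph{Indiana Univ. Math. J.}, 26:373--392, 1977.

\bibitem{CDS} P.~Constantin, T.~D. Drivas, and R.~Shvydkoy. Entropy hierarchies for equations of compressible fluids and self-organized dynamics. \emph{SIAM J. Math. Anal.}, 52:3073--3092, 2020.

\bibitem{CV} P.~Constantin and V.~Vicol. Nonlinear maximum principles for dissipative linear nonlocal operators and applications. \emph{Geom. Funct. Anal.}, 22:1289--1321, 2012.

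\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52:852--862, 2007.

\bibitem{DKRT} T.~Do, A.~Kiselev, L.~Ryzhik, and C.~Tan. Global regularity for the fractional Euler alignment system. \emph{Arch. Ration. Mech. Anal.}, 228:1--37, 2018.

\bibitem{DDL} H.~Dong, D.~Du, and D.~Li. Finite time singularities and global well-posedness for fractal Burgers equations. \emph{Indiana Univ. Math. J.}, 58:807--821, 2009.

\bibitem{KMT} T.~K. Karper, A.~Mellet, and K.~Trivisa. Hydrodynamic limit of the kinetic Cucker--Smale flocking model. \emph{Math. Models Methods Appl. Sci.}, 25:131--163, 2015.

\bibitem{KNS} A.~Kiselev, F.~Nazarov, and R.~Shterenberg. Blow up and regularity for fractal Burgers equation. \emph{Dyn. Partial Differ. Equ.}, 5:211--240, 2008.

\bibitem{Lax} P.~D. Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.}, 5:611--613, 1964.

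\bibitem{OP} S.-J. Oh and F.~Pasqualotto. Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation. \emph{Arch. Ration. Mech. Anal.}, 248, 2024.

\bibitem{RS} D.~N. Reynolds and R.~Shvydkoy. Local well-posedness of the topological Euler alignment models of collective behavior. arXiv:1910.01505.

\bibitem{Shatah} J.~Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem{ST1} R.~Shvydkoy and E.~Tadmor. Eulerian dynamics with a commutator forcing. \emph{Trans. Math. Appl.}, 1:tnx001, 2017.

\bibitem{ST2} R.~Shvydkoy and E.~Tadmor. Eulerian dynamics with a commutator forcing II: Flocking. \emph{Discrete Contin. Dyn. Syst.}, 37:5503--5520, 2017.

\bibitem{ST3} R.~Shvydkoy and E.~Tadmor. Eulerian dynamics with a commutator forcing III. Fractional diffusion of order $0<\alpha<1$. \emph{Phys. D}, 376/377:131--137, 2018.

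\bibitem{ST-topo} R.~Shvydkoy and E.~Tadmor. Topologically-based fractional diffusion and emergent dynamics with short-range interactions. arXiv:1806.01371.

\bibitem{Sideris} T.~C. Sideris. Formation of singularities in three-dimensional compressible fluids. \emph{Comm. Math. Phys.}, 101:475--485, 1985.

\bibitem{Tan} C.~Tan. Singularity formation for a fluid mechanics model with nonlocal velocity. \emph{Commun. Math. Sci.}, 17, 2019.

\bibitem{TX} C.~Tan and L.~Xue. Global regularity for the unidirectional Euler-alignment system with supercritical dissipation. arXiv:2609.25748.

\end{thebibliography}

\end{document}
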